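\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\begin{document}
\begin{center}
{\Large\bf Compact smooth Lie groups in positive\\[2mm]
characteristic without analytic open subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
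\begin{abstract}
\noindent
Over a local field of characteristic $p>0$, every second countable pro-$p$ group which is not finitely generated is shown to be a one-dimensional smooth Lie group. This yields compact smooth Lie groups without analytic open subgroups. For each $n\geq 1$, we also construct a compact one-dimensional $C^n$-Lie group in which no open subgroup has a $C^n$-compatible $C^{n+1}$-Lie group structure. This answers two problems of Gl\"ockner. We then study when the topological group structure alone excludes a $C^{n+1}$-structure.
\end{abstract}
{\footnotesize Subject classification: 22E20 (main); 20E18, 22D05, 26E30.}

\begin{center}
{\large\bf Introduction}
\end{center}
Over the reals and over local fields of characteristic $0$, every finite-dimensional $C^n$-Lie group can be made analytic (see \cite{ANA} and its references). Gl\"ockner \cite{SMO} showed that this fails over a local field $\K$ of positive characteristic. He constructed a one-dimensional smooth Lie group without a compatible analytic structure, and one-dimensional $C^n$-Lie groups without a compatible $C^{n+1}$-structure. Here and below, a Lie group structure on a topological group is \emph{compatible} if it induces the given topology. Two structures are \emph{$C^k$-compatible} if the identity map is a $C^k$-diffeomorphism between them.

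The groups in \cite{SMO} are not compact. Each contains the analytic group $(\K,+)$ as an open subgroup, and the obstruction comes from a contractive inner automorphism of this subgroup. Gl\"ockner therefore asked whether every smooth Lie group has an open subgroup with a smoothly compatible analytic structure, and whether every $C^n$-Lie group has an open subgroup with a $C^n$-compatible $C^{n+1}$-structure \cite[Problems 1 and 2]{SMO}. We know of no earlier answer. The closest later work seems to be \cite{NON}, which concerns closed subgroups of analytic groups, such as $\Z_p$, that are not Lie groups.

Call a $\K$-Lie group of class $C^n$ \emph{sharply $C^n$} if none of its open subgroups admits a compatible $\K$-Lie group structure of class $C^{n+1}$, of any dimension. We prove:\\[3mm]
{\bf Main Theorem.} {\em Let $\K$ be a local field of characteristic $p>0$.
\begin{itemize}
\item[\rm(a)] Every second countable pro-$p$ group which is not finitely generated admits a compatible one-dimensional smooth $\K$-Lie group structure. Some of these compact Lie groups have no open subgroup with a compatible analytic Lie group structure.
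\item[\rm(b)] For each $n\geq1$, there is a compact one-dimensional $\K$-Lie group of class $C^n$ in which no open subgroup admits a $C^1$-compatible Lie group structure of class $C^{n+1}$.
\item[\rm(c)] For each $n\geq1$, there is a compact $\K$-Lie group of class $C^n$ and dimension at most $3$ which admits no compatible Lie group structure of class $C^{n+1}$.
\item[\rm(d)] One-dimensional sharply $C^n$ groups exist if and only if $n=1$. Compact sharply $C^n$ groups exist for $n=1$ and for infinitely many other $n$.
\end{itemize}}
\noindent
(See Theorems~\ref{universal}, \ref{nonana}, \ref{thmb}, \ref{thmc}, \ref{wreath}, \ref{collapse} and \ref{special}.) Parts (a) and (b) answer both problems in the negative. In (a) and (c), the excluded structures may have any dimension and be defined over any local field. It is natural to try to replace ``$C^1$-compatible'' by ``compatible'' in (b), and (d) shows that this is possible precisely when $n=1$. In higher dimensions, we do not decide whether sharply $C^n$ groups exist for \emph{every} $n$.

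Our constructions exploit that a map which moves the digits of a power series far to the right is highly differentiable. This idea is taken from \cite{SMO}, where it is traced to examples in \cite{Sch}. We apply it to the group law itself. In place of contractive automorphisms, the obstructions use centralizers, power maps and numbers of generators.

\section{Preliminaries and Notation}
\begin{numba}
{\bf Conventions.} We write $\K=\F_q(\!(X)\!)$ with $q=p^f$, and $\bO=\F_q[\![X]\!]$. The valuation is $v$, and $|x|=q^{-v(x)}$. On $\K^d$ we use the maximum norm, and $v$ denotes the least valuation of the entries. We put $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Local fields are non-archimedean, and Lie groups are finite-dimensional.
\end{numba}
\begin{numba}
Differentiability is understood as in \cite{DIF}. Thus $C^0$ means continuous, and a continuous map $h$ on an open set $U\sub\K^d$ is $C^n$ if
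\[
h^{[1]}(x,y,t):=t^{-1}\big(h(x+ty)-h(x)\big)
\]
has a $C^{n-1}$-extension to $\{(x,y,t)\in U\times\K^d\times\K: x+ty\in U\}$. Being $C^n$ is a local property which is preserved by composition, and analytic maps are smooth \cite{DIF}. Every $C^1$-map is locally Lipschitz, and a $C^n$-map with invertible derivative at a point is a $C^n$-diffeomorphism near that point \cite{IMP}.
\end{numba}
\begin{numba}
Generation of subgroups is always meant topologically. We put $[x,y]=xyx^{-1}y^{-1}$. The symbols $[A,B]$, $A^p$ and $\gamma_i(A)$ denote the closed commutator, power and lower central subgroups. For a closed normal subgroup $N$ of a given pro-$p$ group $G$, we write
\[
N^*:=[G,N]\,N^p .
\]
The group $G$ is finitely generated if and only if $G^*$ is open, and then all its open subgroups are finitely generated \cite[Ch.\,1]{Dix}.
\end{numba}
\begin{numba}\label{fields}
Suppose that a Lie group over a local field $\K'$ has elements of order $p$ arbitrarily close to $1$. Then $\K'$ has characteristic $p$, since otherwise $x\mapsto x^p$ would have invertible derivative at $1$. The results of Sections 2 and 3 therefore apply with $\K'$ in place of $\K$.
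\end{numba}

\section{Taylor expansions and flat maps}
This section contains the analysis we need. The first lemma is Taylor's theorem with its converse. Results of this type are known (see \cite[\S83]{Sch} and \cite{Nag}), and we include a proof for the present definition of $C^n$-maps. We use repeatedly that, for polynomials of bounded degree, the supremum norm on $\bO^d$ is equivalent to the maximum norm of the coefficients.

\begin{la}\label{taylor}
Let $n\in\N_0$. A map $h\colon\bO^d\to\K$ is $C^n$ if and only if there are polynomials $P_x$ of degree $\leq n$, for $x\in\bO^d$, such that
\begin{equation}\label{tay}
\sup\{|h(x+y)-P_x(y)| : x\in\bO^d,\ y\in X^j\bO^d\}=o(q^{-nj})\quad\mbox{as $j\to\infty$.}
\end{equation}
In this case, $P_x$ is unique and its coefficients are continuous in $x$.
\end{la}
\begin{proof}
Uniqueness is clear. Let $h$ be $C^n$. If $n=0$, take $P_x=h(x)$. If $n\geq1$, then $h(x+y)=h(x)+\sum_i y_iF_i(x,y)$, where
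\[
F_i(x,y):=h^{[1]}(x+y_1e_1+\cdots+y_{i-1}e_{i-1},\,e_i,\,y_i)
\]
is $C^{n-1}$ on $\bO^{2d}$. By induction, we can expand $F_i$ at $(x,0)$ in the direction $(0,y)$. This gives (\ref{tay}), with continuous coefficients.

For the converse, let $\mathcal A_j^d$ be the space of all $g\colon\bO^d\to\K$ such that, for each $a\in\bO^d$, the map $z\mapsto g(a+X^jz)$ is given on $\bO^d$ by a power series whose coefficients tend to $0$. Let $\|g\|_j$ be the largest absolute value of these coefficients. We claim that $g^{[1]}$ extends to an element of $\mathcal A_j^{2d+1}$, with
\begin{equation}\label{gauss}
\|g^{[1]}\|_j\leq q^j\|g\|_j .
\end{equation}
Indeed, put $(x,y,t)=(a,b,c)+X^j(\xi,\eta,\tau)$. Then $x+ty$ equals $a+cb$ plus $X^j$ times a polynomial in $(\xi,\eta,\tau)$ with coefficients in $\bO$. Hence $g(x+ty)-g(x)$ is a series of the required kind, with coefficients bounded by $\|g\|_j$. If $v(c)<j$, multiply it by $t^{-1}=c^{-1}\sum_k(-X^j\tau/c)^k$. Otherwise we may take $c=0$. Then the series is divisible by $\tau$, and $t=X^j\tau$. In both cases (\ref{gauss}) follows.

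Next we show by induction on $n$ that $h=\sum_jg_j$ is $C^n$ whenever $g_j\in\mathcal A_j^d$ and $q^{nj}\|g_j\|_j\to0$. For $n=0$, this follows from uniform convergence. For $n\geq1$, both $h$ and $\sum_jg_j^{[1]}$ are $C^{n-1}$, by induction and (\ref{gauss}). So $h^{[1]}$ is $C^{n-1}$ where $t\neq0$, and has a $C^{n-1}$-extension to $\bO^{2d+1}$. Near any other point $(x,y,0)$, the identity $h^{[1]}(x,y,t)=s^{-1}h^{[1]}(x,sy,t/s)$ provides such an extension, for small $s\neq0$.

Finally, assume (\ref{tay}). Put $h_j(x):=P_a(x-a)$, where $a$ is the truncation of $x$ modulo $X^j$. Let $g_0:=h_0$ and $g_j:=h_j-h_{j-1}$. On each coset of $X^j\bO^d$, the function $g_j$ is a polynomial of degree $\leq n$, and $\sup|g_j|=o(q^{-nj})$. Thus $\|g_j\|_j=o(q^{-nj})$, and $h=\sum_jg_j$ is $C^n$.
\end{proof}
The lemma applies componentwise to vector-valued maps, and on arbitrary balls. Taking $P_x$ constant, we obtain a version of \cite[Lemma 2.1]{SMO} in several variables.

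\begin{la}\label{flat}
Let $h\colon\bO^d\to\K^r$. Suppose that, for large $j$, $v(x-y)\geq j$ implies $v(h(x)-h(y))\geq\psi(j)$, where $\psi(j)-nj\to\infty$. Then $h$ is $C^n$.\hfill$\Box$
\end{la}
The next lemma is used only in Section~\ref{sechigh}. For analytic functions of one variable, the extraction of $p$-th roots in its proof also occurs in \cite{NON}.

\begin{la}\label{curve}
Let $N=p^a$ with $a\in\N_0$, and let $\Phi\colon Y\to\K^r$ be a $C^N$-map on a non-empty open set $Y\sub\K^d$. Assume that no point of $Y$ is isolated in its fibre. Then there are a bi-Lipschitz embedding $\gamma\colon\bO\to Y$ and $C>0$ with
\[
\|\Phi(\gamma(s))-\Phi(\gamma(t))\|\leq C|s-t|^N\quad\mbox{for all $s,t\in\bO$.}
\]
\end{la}
\begin{proof}
The hypothesis forces $d\geq1$. If $a=0$, take a short line segment. Let $a\geq1$, and choose a point at which $\Phi'$ has its maximal rank $\rho$. After a local $C^N$-change of coordinates, the first $\rho$ coordinates are components of $\Phi$. By maximality of $\rho$, the derivatives of $\Phi$ in the remaining coordinates vanish. A slice on which the first $\rho$ coordinates are constant contains, locally, the fibres through its points. Passing to such a slice, we may assume that $Y=\bO^d$ and $\Phi'=0$.

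Let $P_x$ be the Taylor polynomials of $\Phi$ of order $N$. For $\|y\|,\|z\|\leq\delta=q^{-j}$, (\ref{tay}) gives $P_x(y+z)-P_{x+y}(z)=o(\delta^N)$ uniformly. So the coefficient of $z_i$ in this polynomial is $o(\delta^{N-1})$. As $\Phi'(x+y)=0$, that coefficient is $(\partial_iP_x)(y)$. Since $\partial_iP_x$ has degree $\leq N-1$, it vanishes. Thus $P_x$ is a polynomial in $y_1^p,\ldots,y_d^p$.

Every $w\in\K$ is uniquely of the form $\sum_{i=0}^{p-1}X^iw_i^p$. The maps $w\mapsto w_i$ are additive, $(wy^p)_i=w_iy$, and $|w|=\max_iq^{-i}|w_i|^p$. Decompose $\Phi=\sum_iX^i\Phi_i^p$ componentwise. By the preceding, each $\Phi_i$ satisfies (\ref{tay}) with $n=N/p$. Hence $(\Phi_0,\ldots,\Phi_{p-1})$ is a $C^{N/p}$-map with the same fibres as $\Phi$. The curve provided for it by induction has the required properties.
\end{proof}

\section{Lie group structures and chains of subgroups}
We first recall the filtration of a Lie group by balls (cf.\ \cite[Prop.\,2.1]{ANA}). We then go in the opposite direction, from filtrations to Lie group structures.

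\begin{numba}\label{balls}
Let $G$ be a compact $C^1$-Lie group of dimension $d\geq1$, and let $\Ad(g)$ be the derivative at $1$ of conjugation by $g$. The compact group $\Ad(G)$ stabilizes a lattice. So there is a chart $\kappa$ around $1$ with $\kappa(1)=0$ in which $\Ad(G)$ stabilizes $\bO^d$. For large $j$, we call $G_j:=\kappa^{-1}(X^j\bO^d)$ the \emph{ball subgroups} of $G$. Since the group operations are locally Lipschitz, $\|\kappa(x^{-1}y)\|$ and $\|\kappa(x)-\kappa(y)\|$ agree up to a bounded factor for $x,y$ near $1$.
\end{numba}
\begin{la}\label{layers}
Fix $c\in\N$. For all large $j$, the set $G_j$ is an open normal subgroup, and $\kappa$ induces an isomorphism
\[
G_j/G_{j+c}\;\to\; X^j\bO^d/X^{j+c}\bO^d
\]
which carries conjugation by $g$ to $\Ad(g)$. In particular, $G_j$ is pro-$p$, and $\log_p[G:G_j]-fdj$ is constant for large $j$. If $G$ is $C^2$, the same holds with $2j-c_0$ in place of $j+c$, for some $c_0\in\N$. In particular, $G_j^p\sub G_{2j-c_0}$ in this case.
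\end{la}
\begin{proof}
For $x,y\in G_j$, Lemma~\ref{taylor} shows that $\kappa(xy)$, $\kappa(x^{-1})$ and $\kappa(gxg^{-1})$ differ from $\kappa(x)+\kappa(y)$, $-\kappa(x)$ and $\Ad(g)\kappa(x)$, respectively, by $o(q^{-j})$. If $G$ is $C^2$, the errors are $O(q^{-2j})$. By compactness, the estimates are uniform in $g\in G$. All assertions follow.
\end{proof}

\begin{la}\label{dicho}
Let $G$ be a pro-$p$ group which is a $C^2$-Lie group of dimension $d\geq1$, and put $L_0:=\sum_{g\in G}(\Ad(g)-1)\K^d$.
\begin{itemize}
\item[\rm(a)] If $L_0=\K^d$, then $[G,G]$ is open.
\item[\rm(b)] If $L_0\neq\K^d$, then $\log_p[G_j:G_j^*]\geq j-c_0$ for large $j$.
\end{itemize}
\end{la}
\begin{proof}
(a) There are $g_1,\ldots,g_r\in G$ and $c\in\N$ with $X^c\bO^d\sub\sum_i(\Ad(g_i)-1)\bO^d$. Lemma~\ref{layers} gives $G_{j+c}\sub[G,G]\,G_{j+c+1}$ for all large $j$. Iterating, we see that the closed subgroup $[G,G]$ contains $G_{j+c}$.

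(b) There is an $\Ad$-invariant linear form mapping $\bO^d$ onto $\bO$. It induces a surjective homomorphism $G_j\to X^j\bO/X^{2j-c_0}\bO$ which kills $G_j^*$.
\end{proof}
A \emph{chain} in an infinite pro-$p$ group $G$ is a sequence $G=G_0\supset G_1\supset\cdots$ of open normal subgroups with $[G_j:G_{j+1}]=p$ and $\bigcap_jG_j=\{1\}$. Note that $G_j^*\sub G_{j+1}$. Every descending sequence of open normal subgroups with trivial intersection can be refined to a chain.

\begin{prop}\label{chain}
Let $n\in\N$ and let $(G_j)$ be a chain in $G$. Suppose that $G_j^*\sub G_{\phi(j)}$ for large $j$, where $\phi(j)-nj\to\infty$. Then $G$ is a one-dimensional $\K$-Lie group of class $C^n$ with a global chart $\kappa\colon G\to\bO$. The chart does not depend on $n$, and $\kappa(G_{fj})=X^j\bO$.
\end{prop}
\begin{proof}
Choose $g_j\in G_j\setminus G_{j+1}$. Each $g\in G$ is uniquely a convergent product $g_0^{a_0}g_1^{a_1}\cdots$ with $0\leq a_j<p$. We regard $a_j=a_j(g)$ as an element of $\F_p$. Two elements are congruent modulo $G_j$ if and only if their coordinates $a_0,\ldots,a_{j-1}$ agree. With an $\F_p$-basis $\beta_0,\ldots,\beta_{f-1}$ of $\F_q$, define a homeomorphism $G\to\bO$ by
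\[
\kappa(g):=\sum_{j\geq0}\,\sum_{i=0}^{f-1}a_{fj+i}(g)\,\beta_i\,X^j .
\]
Let $j$ be large and $k<\phi(j)$. The group $G_j/G_{\phi(j)}$ is elementary abelian, with basis $g_j,\ldots,g_{\phi(j)-1}$. Hence $a_k(gz)=a_k(g)+a_k(z)$ for $g\in G$ and $z\in G_j$. Since $G_j/G_{\phi(j)}$ is also central in $G/G_{\phi(j)}$, it follows that
\[
a_k(gh)-a_k(g)-a_k(h)\qquad\mbox{and}\qquad a_k(g^{-1})+a_k(g)
\]
depend only on the cosets $gG_j$ and $hG_j$. So, in the chart $\kappa$, multiplication and inversion differ from $(x,y)\mapsto x+y$ and $x\mapsto-x$ by maps satisfying the hypothesis of Lemma~\ref{flat} with $\psi(j)=\lfloor\phi(fj)/f\rfloor$.
\end{proof}

\section{Smooth Lie groups without analytic open subgroups}
If a pro-$p$ group has infinitely many independent characters of order $p$, they can supply almost all digits of a chart. The remaining digits can then be placed as sparsely as we please.

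\begin{thm}\label{universal}
Every second countable pro-$p$ group $G$ which is not finitely generated admits a compatible one-dimensional smooth $\K$-Lie group structure.
\end{thm}
\begin{proof}
Fix a chain $(P_i)$ in $G$, and put $\ell_{-1}:=-1$ and $\ell_i:=(i+1)!$ for $i\geq0$. We construct $G=G_0\supset G_1\supset\cdots$ such that $G_j\sub P_i$ whenever $j>\ell_{i-1}$. Suppose that $G_j$ has been defined.

If $j=\ell_i$ for some $i$ and $G_j\not\sub P_{i+1}$, put $G_{j+1}:=G_j\cap P_{i+1}$. This has index $p$ in $G_j$, since $G_j\sub P_i$. In all other cases, choose a continuous homomorphism $\chi\colon G\to\F_p$ which is non-trivial on $G_j$, and put $G_{j+1}:=G_j\cap\ker\chi$. Such a $\chi$ exists because $G/G^*$ is infinite and $G_j$ is open. The result is a chain.

Let $\ell_{i-1}<j\leq\ell_i$. Then $G_j^*\sub G_j\cap G^*\cap P_{i+1}$. Each step from $G_j$ to $G_{\ell_{i+1}}$ consists in intersecting with a subgroup which contains $G^*\cap P_{i+1}$. Hence $G_j^*\sub G_{\ell_{i+1}}$, and $\ell_{i+1}\geq(i+2)j$. Thus Proposition~\ref{chain} applies for every $n$.
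\end{proof}

\begin{thm}\label{nonana}
Let $Q$ be a non-abelian finite $p$-group. Then $G:=Q^{\N}$ admits a compatible one-dimensional smooth $\K$-Lie group structure. No open subgroup of $G$ admits a compatible analytic Lie group structure over any local field.
\end{thm}
\begin{proof}
The first assertion follows from Theorem~\ref{universal}. For the second, we use the minimal condition on centralizers, as is customary for linear groups. Suppose that an open subgroup is analytic over a local field with valuation ring $\bO'$ and maximal ideal $\mathfrak m$. It then has an open subgroup $S$ which is standard: $S$ can be identified with $\mathfrak m\times\cdots\times\mathfrak m$ ($d$ factors), the multiplication being given by power series $F(x,y)$ with coefficients in $\bO'$ \cite[Part II, Ch.\,IV, \S8]{Ser}.

The centralizer in $S$ of a subset $A\sub S$ is the zero set of the ideal of $\bO'[\![x_1,\ldots,x_d]\!]$ generated by the components of $F(g,x)-F(x,g)$, for $g\in A$. This ring is Noetherian. So the centralizers of an ascending sequence of subsets become stationary. But $S$ contains all factors $Q_k,Q_{k+1},\ldots$ of $G$ for some $k$. The group $Q_{l+1}$ centralizes $Q_k\cdots Q_l$ and does not centralize $Q_k\cdots Q_{l+1}$, for each $l\geq k$. This is a contradiction.
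\end{proof}

\section{An obstruction from the $p$-th power map}
We now turn the exponents used in \cite[\S3]{SMO} into the power map of an abelian group.

\begin{thm}\label{thmb}
For each $n\in\N$, there is a compact abelian one-dimensional $\K$-Lie group $A$ of class $C^n$ in which no open subgroup admits a $C^1$-compatible $\K$-Lie group structure of class $C^{n+1}$.
\end{thm}
\begin{proof}
Choose $\theta$ with $n<\theta<n+1$, and put $\ell(j):=1+\lfloor\theta j\rfloor$. The map $\ell$ is strictly increasing and $\ell(j)>j$. So each $j\in\N_0$ is uniquely of the form $\ell^k(i)$ with $k\geq0$ and $i\in I:=\N_0\setminus\ell(\N_0)$. Let $A:=\Z_p^I$, written multiplicatively. For $j=\ell^k(i)$, let $g_j$ be the $p^k$-th power of the standard generator of the $i$-th factor. Then $g_j^p=g_{\ell(j)}$.

The subgroups $A_j$ generated by $g_j,g_{j+1},\ldots$ form a chain with $A_j^*\sub A_{\ell(j)}$. By Proposition~\ref{chain}, $A$ is a $C^n$-Lie group with a chart $\kappa$. If $x\in A_j\setminus A_{j+1}$, then $x^p\in A_{\ell(j)}\setminus A_{\ell(j)+1}$. Hence $|\kappa(x^p)|/|\kappa(x)|^\theta$ lies between two positive constants, for $x\neq1$. This property persists near $1$ in every $C^1$-compatible chart taking $1$ to $0$, because the change of charts is bi-Lipschitz there.

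In such a chart, the $p$-th power map $P$ cannot be $C^{n+1}$ (cf.\ \cite[Lemma 2.2]{SMO}). Otherwise, $P(t)=O(|t|^\theta)$ and Lemma~\ref{taylor} would give $P(t)=O(|t|^{n+1})$, contrary to the lower bound.
\end{proof}

\section{Compact $C^n$-Lie groups that are not $C^{n+1}$}
The group $A$ is isomorphic to $1+X\bO$ as a topological group. To exclude all compatible $C^{n+1}$-structures, we use a module whose open submodules need few generators. Fix $n\in\N$, and put $b:=n+1$.

\begin{numba}
Consider the triples $u=(s,l,r)$ of integers with $s\geq0$, $l\geq1$ and $0\leq r<b^l$. Define an associative product by
\[
(s+l,l',r')\,(s,l,r):=(s,\;l+l',\;b^{l'}r+r'),
\]
all other products being $0$. Choose $\theta$ with $n<\theta<b$. For $\lambda\geq1$, put $w(u):=\lambda b^l(b/\theta)^s$. Then $w(u'u)\geq\theta\max\{w(u'),w(u)\}$ whenever $u'u\neq0$. The number of triples with $w(u)\leq J$ is at most
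\[
\sum_{s\geq0}2J(\theta/b)^s/\lambda=\ve J,\qquad\mbox{where }\ve:=\frac{2}{\lambda(1-\theta/b)} .
\]
Fix $\lambda$ so large that $\theta':=\theta/(1+\ve)>n$. List the triples as $u_1,u_2,\ldots$ by increasing weight, and put $\sigma(u_i):=\lceil w(u_i)\rceil+i-1$. Then $\sigma$ is injective and $w\leq\sigma\leq(1+\ve)w$.

Let $B$ be $\bO$ with the following continuous $\F_q$-bilinear product. We set $X^{\sigma(u')}\bullet X^{\sigma(u)}:=X^{\sigma(u'u)}$ if $u'u\neq0$, and all other products of monomials are $0$. This product is associative, and
\begin{equation}\label{est1}
v(x\bullet y)\geq\theta'\max\{1,v(x),v(y)\}.
\end{equation}
Thus the formal expressions $1+x$ with $x\in B$ form a compact group $H$.
\end{numba}
\begin{numba}
Let $k:=\F_q$ if $q>2$, and $k:=\F_4$ if $q=2$. Put $M:=k[\![X]\!]$, and fix an integer $R\geq b\lambda(1+\ve)$. For $u=(s,l,r)$, let $X^{\sigma(u)}\in B$ act on $M$, continuously and $k$-linearly, by
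\[
X^j\mapsto\left\{\begin{array}{cl}X^{b^lj+r}&\mbox{if $Rb^s\leq j<Rb^{s+1}$,}\\ 0&\mbox{otherwise.}\end{array}\right.
\]
The other monomials of $B$ act as $0$. This makes $M$ a $B$-module. In the first case, $b^lj+r$ is at least $bj$, and at least $Rb^{s+l}\geq b\sigma(u)$. Hence
\begin{equation}\label{est2}
v(x\cdot m)\geq b\max\{v(x),v(m)\}\quad\mbox{for $x\in B$, $m\in M$.}
\end{equation}
Letting $k^\times$ act on $M$ by scalars, we form the compact group
\[
G:=M\rtimes(H\times k^\times).
\]
\end{numba}
The next lemma is a count in the spirit of Schreier's index formula.

\begin{la}\label{schreier}
If $M'\sub M$ is an open $H$-invariant $k$-subspace of codimension $c$, then $\dim_kM'/[H,M']\leq nc+bR$.
\end{la}
\begin{proof}
Let $\Lambda$ and $\Lambda'\sub\Lambda$ be the sets of valuations of the non-zero elements of $M'$ and $[H,M']$, respectively. Then $E:=\N_0\setminus\Lambda$ has $c$ elements, and the dimension in question is $|\Lambda\setminus\Lambda'|$. If $j\in\Lambda$ and $j\geq R$, the action of the triples $(s,1,r)$ shows that $bj+r\in\Lambda'$ for $0\leq r<b$. So every element of $\N_0$ outside
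\[
T:=\{i\in\N_0: i<bR\mbox{ or }\lfloor i/b\rfloor\in E\}
\]
lies in $\Lambda'$. Hence $E\sub T$ and $\Lambda\setminus\Lambda'\sub T\setminus E$. Finally, $|T|\leq bR+bc$.
\end{proof}

\begin{thm}\label{thmc}
The compact group $G$ admits a compatible $\K$-Lie group structure of class $C^n$, of dimension $2$ if $q>2$ and of dimension $3$ if $q=2$. It admits no compatible Lie group structure of class $C^{n+1}$ over any local field.
\end{thm}
\begin{proof}
Identify $M$ with $\bO$ or $\bO^2$, and use $(m,1+x)\mapsto(m,x)$ as a chart for $M\rtimes H$. The product of $(m,x)$ and $(m',x')$ is $(m+m'+x\cdot m',\,x+x'+x\bullet x')$. The inverse of $(m,x)$ is $(-m-\bar x\cdot m,\,\bar x)$, where $\bar x=-x+x\bullet x-\cdots$. By (\ref{est1}) and (\ref{est2}), the non-linear terms satisfy the hypothesis of Lemma~\ref{flat} with $\psi(j)=\theta'j$. As $k^\times$ acts $\K$-linearly in this chart, the first assertion follows.

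Now suppose that $G$ has a compatible $C^{n+1}$-structure. By {\bf\ref{fields}}, its ground field has characteristic $p$. Let $G_j$ be its ball subgroups. Then $M_j:=M\cap G_j$ is open in $M$ and normal in $G$, so it is an $H$-invariant $k$-subspace.

Pick $\zeta\in k^\times\setminus\{1\}$. Since $\zeta$ is central in $G/M$, we have $[\zeta,x]\in M_j$ for $x\in G_j$. Moreover, $(\zeta-1)M_j=M_j$. So the image of $M_j$ in $G_j/G_{j+1}$ is exactly the image of the endomorphism $x\mapsto[\zeta,x]$ of $G_j/G_{j+1}$. By Lemma~\ref{layers}, its order does not depend on $j$ when $j$ is large. Therefore
\begin{equation}\label{linear}
\dim_kM/M_j=\delta j+c\quad\mbox{for large $j$,}
\end{equation}
with constants $\delta$ and $c$. Here $\delta>0$, because $M$ is infinite.

Consider the $C^{n+1}$-map $\Psi\colon G\times G\to G$, $\Psi(h,x):=[h,[\zeta,x]]$. The elements $h=1+y$ with $y\in\F_q[X]$ are dense in $H$, and each of them fixes an open subgroup of $M$ pointwise. For such $h$, the map $\Psi(h,\cdot)$ is therefore constant near $1$, and its Taylor polynomial of order $n+1$ at $1$ vanishes. By continuity of the coefficients in Lemma~\ref{taylor}, this Taylor polynomial vanishes for all $h\in H$. Since $H$ is compact, (\ref{tay}) now yields integers $e_j\to\infty$ with $\Psi(H\times G_j)\sub G_{bj+e_j}$. Thus $[H,M_j]\sub M_{bj+e_j}$. From (\ref{linear}) and Lemma~\ref{schreier}, we obtain
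\[
\delta(nj+e_j)\;\leq\;\dim_kM_j/[H,M_j]\;\leq\; n(\delta j+c)+bR .
\]
This is false for large $j$.
\end{proof}

\section{Open subgroups in dimension one}
We now determine for which $n$ a one-dimensional group can be sharply $C^n$. Let $R:=\F_p[\![s,t]\!]$ and $W:=R\rtimes\Z_p^2$, where the two standard generators of $\Z_p^2$ act as multiplication by $1+s$ and $1+t$.

\begin{thm}\label{wreath}
The pro-$p$ group $W$ admits a compatible one-dimensional $\K$-Lie group structure of class $C^1$. No open subgroup of $W$ admits a compatible Lie group structure of class $C^2$ over any local field.
\end{thm}
\begin{proof}
List the monomials as $\mu_0,\mu_1,\ldots$, by degree and then by the exponent of $t$. Let $k(j):=\deg\mu_j$ and $j':=j+k(j)+1$, so that $s\mu_j=\mu_{j'}$. Let $R_j$ be the closed span of $\mu_j,\mu_{j+1},\ldots$, and let $a(j)$ be minimal with $p^{a(j)}\geq k(j)+2$. With $\mathfrak n:=(s,t)$, we have
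\[
\mathfrak nR_j\sub R_{j'},\qquad [p^{a(j)}\Z_p^2,R]\sub\mathfrak n^{k(j)+2}\sub R_{j'},\qquad a(j')\leq a(j)+1 .
\]
So $W_j:=R_j\rtimes p^{a(j)}\Z_p^2$ is open and normal, and $W_j^*\sub W_{j'}$. Refine the sequence $(W_j)$ to a chain $(G_i)$. If $W_{j+1}\sub G_i\sub W_j$, then $G_i^*\sub W_{j'}\sub G_{i+k(j)}$. Hence Proposition~\ref{chain} applies with $n=1$.

Suppose that an open subgroup $U$ has a compatible $C^2$-structure, with ball subgroups $U_j$. By {\bf\ref{fields}}, the ground field has characteristic $p$. We may assume that $U=\mathfrak n^k\rtimes p^a\Z_p^2$ for some $k$ and $a$. Since $[U,U]$ is not open, Lemma~\ref{dicho} gives
\begin{equation}\label{many}
\log_p[U_j:U_j^*]\geq j-c_0\quad\mbox{for large $j$.}
\end{equation}
The subspace $I:=U_j\cap R$ has codimension $O(j)$ in $R$. Put $s':=s^{p^a}$ and $t':=t^{p^a}$. Then $s'I+t'I\sub I\cap U_j^*$, and $U_j/I$ is generated by two elements. Let $\Lambda$ be the set of leading (that is, first) monomials of the non-zero elements of $I$. It is stable under multiplication by $s'$ and $t'$, it omits $O(j)$ monomials, and
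\[
\log_p[U_j:U_j^*]\;\leq\;2+|\Lambda\setminus(s'\Lambda\cup t'\Lambda)| .
\]
Sort the monomials by their exponents modulo $p^a$. In each of the $p^{2a}$ classes, $\Lambda$ corresponds to an upward closed subset of $\N_0^2$. Such a subset with $r$ minimal elements omits at least $r(r-1)/2$ points. So the right hand side is $O(\sqrt j)$, contradicting (\ref{many}).
\end{proof}
For $C^2$-groups, the opposite happens.

\begin{thm}\label{collapse}
Let $G$ be a one-dimensional $\K$-Lie group of class $C^2$. For each $N\in\N$, some open subgroup of $G$ admits a compatible one-dimensional $\K$-Lie group structure of class $C^N$.
\end{thm}
\begin{proof}
Passing to an open subgroup, we may assume that $G$ is pro-$p$. By Theorem~\ref{universal}, we may assume that it is finitely generated. If $\Ad\colon G\to\K^\times$ is non-trivial, then $[G,G]$ is open by Lemma~\ref{dicho}\,(a), and $\Ad$ is trivial on it. So we may also assume that $\Ad$ is trivial. Lemma~\ref{layers} then gives $G_j^*\sub G_{2j-c_0}$ for large $j$. For a large $i_0$, put $H:=G_{i_0+c_0}$ and $H_i:=G_{\max\{i,i_0\}+c_0}$. Then
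\[
[H,H_i]\,H_i^p\sub H_{2i}\quad\mbox{for all $i\in\N$.}
\]

\emph{Step 1: commutators.} Define open normal subgroups of $H$ by $A_1:=H$ and $A_{k+1}:=[H,A_k]A_k^p$. We claim that $[A_k,H_i]\sub H_{2^ki}$. Assume this for $k$. The three subgroup lemma gives $[[H,A_k],H_i]\sub H_{2^{k+1}i}$. For $a\in A_k$ and $x\in H_i$, the element $[a,x]$ is central of order dividing $p$ modulo $H_{2^{k+1}i}$. So $[a^p,x]\in H_{2^{k+1}i}$, and the claim holds for $k+1$.

Choose $k$ with $\Theta:=2^k>2N$, and $i_1\geq i_0$ with $U:=H_{i_1}\sub A_k$. For real $t>0$, put $U_t:=H_{\max\{\lceil t\rceil,i_1\}}$. Then
\[
[U,U_t]\sub U_{\Theta t},\qquad U_t^p\sub U_{2t},\qquad [U:U_t]=q^{\max\{\lceil t\rceil-i_1,\,0\}} .
\]

\emph{Step 2: powers.} We enlarge the $U_t$ as in Lazard's description of the lower $p$-series. Define open normal subgroups of $U$ by
\[
V_t^{(m)}:=\prod_{r=0}^m\,(U_{t/\Theta^r})^{p^r},\qquad V_t:=\bigcup_{m\geq0}V_t^{(m)} .
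\]
The Hall--Petrescu formula \cite[Appendix A]{Dix} states that
\[
x^ly^l=(xy)^l\,c_2^{\binom l2}\cdots c_l^{\binom ll}\quad\mbox{with $c_i\in\gamma_i(\langle x,y\rangle)$.}
\]
Let $l=p^m$ with $m\geq1$, and let $x\in U$ and $y\in U_{t/\Theta^m}$. For $1\leq r\leq m$, we have $\gamma_{r+1}(\langle x,y\rangle)\sub U_{t/\Theta^{m-r}}$, and $p^{m-r}$ divides $\binom{p^m}{r+1}$. The $c_i$ with $i>m+1$ lie in $U_t$. Hence
\begin{equation}\label{hall}
(xy)^{p^m}\equiv x^{p^m}y^{p^m}\pmod{V_t^{(m-1)}}\qquad\mbox{for $x\in U$, $y\in U_{t/\Theta^m}$.}
\end{equation}
Let $x\in U_{t/\Theta^m}$ with $m\geq0$. A conjugate of $x$ in $U$ has the form $xy$ with $y\in U_{\Theta t/\Theta^m}$. By (\ref{hall}) for $\Theta t$ (or directly, if $m=0$), the element $x^{p^m}$ is central modulo $V_{\Theta t}$. Its $p$-th power lies in $V_{\Theta t}$ by definition. Such elements generate $V_t$, and so
\begin{equation}\label{vstar}
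[U,V_t]\,V_t^p\sub V_{\Theta t} .
\end{equation}
Moreover, $x^{p^m}\in U_{2^m\max\{1,\,t/\Theta^m\}}$. The minimum of these subscripts over $m$ tends to infinity with $t$. Thus $\bigcap_tV_t=\{1\}$.

\emph{Step 3: indices.} By (\ref{hall}), $y\mapsto y^{p^m}$ is a homomorphism from $U_{t/\Theta^m}$ onto $V_t^{(m)}/V_t^{(m-1)}$. Its kernel contains $U_{t/\Theta^{m-1}}$ if $m\geq2$, and $U_{t/2}$ if $m=1$. Multiplying the resulting bounds, we get $[V_t:U_t]\leq[U:U_{t/2}]$. For large $t$, it follows that
\[
q^{t/2-1}\;\leq\;[U_{t/2}:U_t]\;\leq\;[U:V_t]\;\leq\; q^t .
\]
Refine $(V_t)_{t\in\N}$ to a chain $(U_j')$ in $U$. Given a large $j$, let $t\in\N$ be maximal with $U_j'\sub V_t$. Then $V_{t+1}\sub U'_j$, whence $j\leq f(t+1)$. By (\ref{vstar}), $(U_j')^*\sub V_{\Theta t}=U'_{\phi(j)}$, where
\[
\phi(j)\;\geq\; f(\Theta t/2-1)\;\geq\;\Theta(j-f)/2-f .
\]
As $\Theta>2N$, Proposition~\ref{chain} makes $U$ a $C^N$-Lie group.
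\end{proof}

\section{Open subgroups in higher dimensions}\label{sechigh}
Theorem~\ref{collapse} does not extend to arbitrary dimensions. Let $m\geq3$ be a power of $p$. For $j\in\N$, let $S_j$ be the kernel of $\SL_m(\bO)\to\SL_m(\bO/X^j\bO)$, and put
\[
G:=S_1\times\Z_p .
\]
The scalar matrices lie in $\SL_m$ up to an error of order $m$. This leaves room for the factor $\Z_p$, but only up to a finite order of differentiability.

\begin{prop}\label{exist}
If $m>3n(n+1)$, then $G$ admits a compatible $\K$-Lie group structure of class $C^n$.
\end{prop}
\begin{proof}
The group $1+X\bO$ is the direct product of the copies of $\Z_p$ generated by the elements $1+\beta X^i$, where $i\in\N$ is prime to $p$ and $\beta$ runs through an $\F_p$-basis of $\F_q$ \cite[Ch.\,II, \S3]{Wei}. Comparing leading terms, we find
\begin{equation}\label{units}
v\Big(\prod_{i,\beta}(1+\beta X^i)^{a_{i,\beta}}-1\Big)=\min_{i,\beta}\;i\,p^{v_p(a_{i,\beta})} ,
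\end{equation}
where $v_p$ is the $p$-adic valuation. Put $Z:=(1+X\bO)\times\Z_p$, and fix a basis element $\beta_0$. Define an isomorphism $\eta\colon Z\to1+X\bO$ as follows. The generator of $\Z_p$ goes to $1+\beta_0X$. Each $1+\beta_0X^i$ goes to $1+\beta_0X^{i'}$, where $i'\leq3i$ is the next integer prime to $p$. The other generators are fixed. By (\ref{units}),
\begin{equation}\label{holder}
v(\eta(\lambda,0)-1)\geq v(\lambda-1)\quad\mbox{and}\quad v(\lambda-1)\geq\tfrac13\,v(\eta(\lambda,\tau)-1)
\end{equation}
for $(\lambda,\tau)\in Z$. We use $\eta$ to make $Z$ a one-dimensional analytic group.

Let $e:=n+1$. Writing $y=\sum_{i=0}^{e-1}X^iy_i(X^e)$, we make $\bO$ an $e$-dimensional analytic manifold $\bO^{(e)}$ with coordinates $y_i\in\bO$. Addition, multiplication and inversion of units are rational in these coordinates, and $v(y_0,\ldots,y_{e-1})=\lfloor v(y)/e\rfloor$. Regard $1+X\bO$ as an open subset of $\bO^{(e)}$, and consider the homomorphisms
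\[
\iota\colon1+X\bO\to Z,\ \ c\mapsto(c,0),\qquad\quad\rho\colon Z\to1+X\bO,\ \ (\lambda,\tau)\mapsto\lambda^m .
\]
By (\ref{holder}), Lemma~\ref{flat} applies to them with $\psi(j)=ej$ and $\psi(j)=mj/(3e)-1$, respectively. So both are $C^n$.

For $(g,\tau)\in G$, put $\lambda:=g_{11}$, $u:=\lambda^{-1}g$ and $z:=(\lambda,\tau)\in Z$. Let $y$ be the list of entries of $u-1$ outside the positions $(1,1)$ and $(m,m)$. We have $u_{11}=1$, and the equation $\det u=\rho(z)^{-1}$ expresses $u_{mm}$ as a rational function of $y$ and $\rho(z)$ whose denominator is a unit. Thus $(g,\tau)\mapsto(y,z)$ is a homeomorphism from $G$ onto $(X\bO)^{m^2-2}\times Z$. Give each factor $X\bO$ the manifold structure induced by $\bO^{(e)}$. Then $u$ is a $C^n$-function of $(y,z)$.

The product of the elements with data $(u,z)$ and $(u',z')$ has data $(c^{-1}uu',\,zz'\iota(c))$, where $c=(uu')_{11}$. The inverse of the first has data $(c^{-1}u^{-1},\,z^{-1}\iota(c))$, where now $c=(u^{-1})_{11}$. These maps are $C^n$.
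\end{proof}
For the opposite bound, we need a standard fact on normal subgroups (cf.\ \cite{LaS}). For $g\in S_1$, let $\nu(g)$ be the supremum of all $l$ such that $g$ is scalar modulo $X^l$. If $g\equiv\lambda\cdot1$ modulo $X^l$, then $(\lambda-1)^m=\lambda^m-1\equiv0$. Hence $g\in S_{\lceil\nu(g)/m\rceil}$, and $\nu(g)<\infty$ for $g\neq1$.

\begin{la}\label{normal}
Let $k\in\N$ and $1\neq g\in S_k$.
\begin{itemize}
\item[\rm(a)] There is $s\in S_k$ with $\nu([g,s])=\nu(g)+k$.
\item[\rm(b)] The closed normal subgroup $D$ of $S_k$ generated by the elements $[g,s]$, $s\in S_k$, contains $S_{\nu(g)+m^2k}$.
\end{itemize}
\end{la}
\begin{proof}
Put $\fsl:=\fsl_m(\F_q)$, and identify each $S_j/S_{j+1}$ with $\fsl$. As $m\geq3$, the Lie algebra $\fsl$ is perfect and its proper ideals consist of scalars. Write $g=\lambda(1+X^lA)$ with $l=\nu(g)$ and $A$ non-scalar modulo $X$. For $s=1+X^j\xi\in S_j$, we have
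\begin{equation}\label{comm}
[g,s]\equiv1+X^{l+j}(A\xi-\xi A)\pmod{X^{l+j+1}} .
\end{equation}
Let $T_0$ be the line spanned by $A$ modulo $X$, and put $T_{r+1}:=[T_r,\fsl]$. If $T_1$ consisted of scalars, then $T_0$ would commute with $[\fsl,\fsl]=\fsl$ by the Jacobi identity, which is false. This proves (a).

The Jacobi identity and perfectness also give $T_r\sub T_{r+1}$ for $r\geq1$. For reasons of dimension, $T_{m^2}$ is therefore an ideal, and so $T_{m^2}=\fsl$. By (\ref{comm}) and induction on $r\geq1$, the image of $D\cap S_j$ in $S_j/S_{j+1}$ contains $T_r$ for all $j\geq l+rk$. Since $D$ is closed, (b) follows.
\end{proof}

\begin{prop}\label{nonexist}
If $N>4m^2$ is a power of $p$, then no open subgroup of $G$ admits a compatible Lie group structure of class $C^N$ over any local field.
\end{prop}
\begin{proof}
Suppose that an open subgroup $U$ has such a structure, with ball subgroups $U_j$. By {\bf\ref{fields}}, the ground field has characteristic $p$. Let $\bO'$ be its valuation ring and $\pi$ a uniformizer. We may assume that $U=S_k\times T$ with $T=p^k\Z_p$. By Lemma~\ref{layers}, $\log_p[U:U_j]=\delta j+O(1)$ with $\delta>0$. Since $U_j^p\sub U_{2j-c_0}$ and $T$ is procyclic, we also have
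\begin{equation}\label{thin}
\log_p[U_jT:U_j]=O(\log j).
\end{equation}
Let $l_j:=\min\{\nu(g):(g,\tau)\in U_j\}$. By Lemma~\ref{normal}\,(b),
\[
S_{l_j+m^2k}\;\sub\; U_j\;\sub\; S_{\lceil l_j/m\rceil}\times T .
\]
Comparing indices and using (\ref{thin}), we obtain, with $\alpha:=\delta/(f(m^2-1))$,
\[
\alpha j-O(\log j)\;\leq\; l_j\;\leq\; m\alpha j+O(1).
\]
Put $\mu:=2m^2$. Then $(l_{\mu j}-k)/m\geq l_j+m^2k$ for large $j$. If $(g,\tau)\in U$ is central modulo $U_{\mu j}$, then $\nu(g)\geq l_{\mu j}-k$ by Lemma~\ref{normal}\,(a). Hence $g\in S_{l_j+m^2k}\sub U_j$. We have shown:
\begin{equation}\label{centre}
\mbox{for large $j$, every $x\in U$ which is central modulo $U_{\mu j}$ lies in $U_jT$.}
\end{equation}

By Lemma~\ref{normal}\,(b), $U^*$ is open. So $U$ has a finite set of generators $g_1,\ldots,g_r$. The $C^N$-map
\[
\Phi(x):=([g_1,x],\ldots,[g_r,x])
\]
is constant on the cosets of the non-discrete central subgroup $T$. Thus Lemma~\ref{curve} applies to $\Phi$ on a small ball subgroup, in the chart from {\bf\ref{balls}}. Let $\gamma\colon\bO'\to U$ be the resulting curve.

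For $t\in\pi^j\bO'$, the components of $\Phi(\gamma(t))$ and $\Phi(\gamma(0))$ are congruent modulo $U_{Nj-c}$, where $c$ is a constant. This means that $\gamma(0)^{-1}\gamma(t)$ is central modulo $U_{Nj-c}$. Since $N>2\mu$, (\ref{centre}) gives $\gamma(\pi^j\bO')\sub\gamma(0)U_{2j}T$ for large $j$. By (\ref{thin}), the set $\gamma(\pi^j\bO')$ therefore meets at most $j^{O(1)}$ cosets of $U_{2j}$. But $\gamma$ is bi-Lipschitz, so it meets at least $p^{j-O(1)}$ such cosets. This is a contradiction.
\end{proof}

\begin{thm}\label{special}
For infinitely many $n\in\N$, there is a compact $\K$-Lie group which is sharply $C^n$.
\end{thm}
\begin{proof}
Given $n_0$, choose $m>3n_0(n_0+1)$. By Propositions~\ref{exist} and \ref{nonexist}, there is a largest $n$ such that some open subgroup of $G$ admits a compatible $\K$-Lie group structure of class $C^n$, and $n\geq n_0$. With such a structure, that subgroup is compact and sharply $C^n$.
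\end{proof}
Our methods do not settle the following questions.
\begin{problem}
{\rm For which $n\geq2$ do sharply $C^n$ groups exist?}
\end{problem}
\begin{problem}
{\rm For $n\geq2$, can the group in part (c) of the Main Theorem be chosen one-dimensional?}
\end{problem}
\begin{problem}
{\rm Can a finitely generated pro-$p$ group be a one-dimensional smooth $\K$-Lie group? If not, Theorem~\ref{universal} describes all pro-$p$ groups which admit such a structure.}
\end{problem}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{DIF} W. Bertram, H. Gl\"ockner and K.-H. Neeb, \emph{Differential calculus over general base fields and rings}, Expo.\ Math.\ {\bf22} (2004), 213--282.
\bibitem{Dix} J.\,D. Dixon, M.\,P.\,F. du Sautoy, A. Mann and D. Segal, ``Analytic Pro-$p$ Groups,'' 2nd ed., Cambridge University Press, 1999.
\bibitem{SMO} H. Gl\"ockner, \emph{Smooth Lie groups over local fields of positive characteristic need not be analytic}, J. Algebra {\bf285} (2005), 356--371; numbering as in arXiv:math/0408239.
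\bibitem{ANA} H. Gl\"ockner, \emph{Every smooth $p$-adic Lie group admits a compatible analytic structure}, Forum Math.\ {\bf18} (2006), 45--84; arXiv:math/0312113.
\bibitem{IMP} H. Gl\"ockner, \emph{Implicit functions from topological vector spaces to Banach spaces}, Israel J. Math.\ {\bf155} (2006), 205--252.
\bibitem{NON} H. Gl\"ockner, \emph{Non-Lie subgroups in Lie groups over local fields of positive characteristic}, arXiv:2203.15861.
\bibitem{LaS} A. Lubotzky and A. Shalev, \emph{On some $\Lambda$-analytic pro-$p$ groups}, Israel J. Math.\ {\bf85} (1994), 307--337.
\bibitem{Nag} E. Nagel, \emph{Fractional non-Archimedean calculus in many variables}, $p$-Adic Numbers Ultrametric Anal.\ Appl.\ {\bf5} (2013), 22--64.
\bibitem{Sch} W.\,H. Schikhof, ``Ultrametric Calculus,'' Cambridge University Press, 1984.
\bibitem{Ser} J.-P. Serre, ``Lie Algebras and Lie Groups,'' Springer, 1992.
\bibitem{Wei} A. Weil, ``Basic Number Theory,'' Springer, 1967.
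\end{thebibliography}}
\end{document}
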